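\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\KK}{{\cal K}}
\newcommand{\pd}{\partial}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Periodic Solutions to Dissipative Hyperbolic Systems:\\
Fredholm Solvability by Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We consider time-periodic solutions to the hyperbolic system
$$
\pd_tu_j+a_j(x,t)\pd_xu_j+\sum_{k=1}^nb_{jk}(x,t)u_k=f_j(x,t),\quad x\in(0,1),\ j=1,\dots,n,
$$
with reflection boundary conditions, and give a short proof of the theorem of Kmit and Recke on
Fredholm solvability and regularity. Taking $x$ as the evolution variable, we reduce the problem to
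one equation for a periodic function of $t$. One integration by parts, in a single integral, shows
that the coupling contributes a smoothing operator to this equation. The Fredholm alternative and
the regularity both follow from this. Strict hyperbolicity is not assumed. We also correct a sign
in one of the two alternative forms of the non-resonance conditions, and show that the correction
is necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The problem and the main theorem}

Let $0\le m\le n$ be integers. On the strip $\Pi=[0,1]\times\R$ we study the linear system
\begin{equation}\label{pde}
\pd_tu_j+a_j(x,t)\pd_xu_j+\sum_{k=1}^nb_{jk}(x,t)u_k=f_j(x,t),\quad j=1,\dots,n.
\end{equation}
Solutions are required to be periodic in time,
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t),
\end{equation}
and to be reflected at the ends of the interval,
\begin{equation}\label{bc}
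\begin{aligned}
u_j(0,t)&=\sum_{k>m}r_{jk}(t)u_k(0,t)\quad\mbox{for } j\le m,\\
u_j(1,t)&=\sum_{k\le m}r_{jk}(t)u_k(1,t)\quad\mbox{for } j>m.
\end{aligned}
\end{equation}
All data are real-valued and $2\pi$-periodic in $t$. The functions $f_j$ are continuous, and
$a_j$, $b_{jk}$, $r_{jk}$ are of class $C^1$. We assume that
\begin{equation}\label{nonzero}
a_j\ne0\ \mbox{ everywhere in }\Pi,\quad j=1,\dots,n,
\end{equation}
and that the off-diagonal coefficients factorize as
\begin{equation}\label{factor}
b_{jk}=\tilde b_{jk}\,(a_k-a_j)\ \mbox{ with some }\tilde b_{jk}\in C^1(\Pi),\quad j\ne k.
\end{equation}

Kmit and Recke \cite{KR} proved that, under a non-resonance condition, this problem obeys the
Fredholm alternative in the space of continuous functions. Under a second such condition they
proved that its solutions are classical. Our aim is a simpler proof of their theorem.

To state it, put $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$, and set $r_{jk}=0$ whenever
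$x_j=x_k$. The $j$-th characteristic through $(x,t)$ is the graph of the solution
$\tau_j(\cdot,x,t)$ to
$$
\pd_\xi\tau_j(\xi,x,t)=\frac1{a_j(\xi,\tau_j(\xi,x,t))},\qquad \tau_j(x,x,t)=t.
$$
With the weights
$$
c_j(\xi,x,t)=\exp\int_x^\xi\frac{b_{jj}}{a_j}(\eta,\tau_j(\eta,x,t))\,d\eta,\qquad
d_j(\xi,x,t)=\frac{c_j(\xi,x,t)}{a_j(\xi,\tau_j(\xi,x,t))},
$$
the integral form of \eqref{pde} and \eqref{bc} is
\begin{equation}\label{int}
\begin{aligned}
u_j(x,t)={}&c_j(x_j,x,t)\sum_{k=1}^nr_{jk}(\tau_j(x_j,x,t))\,u_k(x_j,\tau_j(x_j,x,t))\\
&+\int_{x_j}^xd_j(\xi,x,t)\Bigl(f_j-\sum_{k\ne j}b_{jk}u_k\Bigr)(\xi,\tau_j(\xi,x,t))\,d\xi,
\quad j=1,\dots,n.
\end{aligned}
\end{equation}

\begin{defn}
Let $\CC_n$ be the Banach space of continuous maps $u:\Pi\to\R^n$ with property \eqref{per},
normed by $\|u\|_\infty=\max_{j,x,t}|u_j(x,t)|$. A {\it continuous solution} to
\eqref{pde}--\eqref{bc} is an element of $\CC_n$ satisfying \eqref{int}. A {\it classical solution}
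is a $C^1$-map satisfying \eqref{pde}--\eqref{bc} at every point. We write $\KK$ for the space of
continuous solutions with $f=0$.
\end{defn}

For $i=0,1$ put $\beta_j^i=b_{jj}/a_j-i\,\pd_ta_j/a_j^2$ and
\begin{align*}
R^i&=\max_{j>m}\sum_{k\le m}\exp\Bigl(\int_0^1\max_{s,t}\bigl(\beta_j^i(\eta,s)-\beta_k^i(\eta,t)\bigr)d\eta\Bigr)
\sum_{l>m}\max_{s,t}|r_{jk}(s)r_{kl}(t)|,\\
S^i&=\max_{j\le m}\sum_{k>m}\exp\Bigl(\int_0^1\max_{s,t}\bigl(\beta_k^i(\eta,t)-\beta_j^i(\eta,s)\bigr)d\eta\Bigr)
\sum_{l\le m}\max_{s,t}|r_{jk}(s)r_{kl}(t)|.
\end{align*}
Empty sums and maxima are zero. The numbers $S^i$ are exactly those of \cite{KR}. In $R^i$ we have
corrected a sign, without which the theorem is false (see Remark~\ref{rem:sign}).

\begin{thm}[{\cite[Theorem 1.2]{KR}}]\label{thm:main}
Assume \eqref{nonzero}, \eqref{factor} and
\begin{equation}\label{nr0}
R^0<1\quad\mbox{or}\quad S^0<1.
\end{equation}

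(i) The space $\KK$ is finite-dimensional.

(ii) The right-hand sides $f\in\CC_n$ for which \eqref{pde}--\eqref{bc} has a continuous solution
form a closed subspace of $\CC_n$, and its codimension equals $\dim\KK$.

(iii) If $\KK=\{0\}$, then every $f\in\CC_n$ has a unique continuous solution $u$, and
$f\mapsto u$ is a bounded operator in $\CC_n$.

(iv) If $\pd_tf$ exists and is continuous, and if
\begin{equation}\label{nr1}
\max\{R^0,R^1\}<1\quad\mbox{or}\quad\max\{S^0,S^1\}<1,
\end{equation}
then every continuous solution is classical.

(v) If the $a_j$ do not depend on $t$, and if $a_j$, $b_{jk}$, $r_{jk}$, $f_j$ are of class
$C^\infty$, then every continuous solution is of class $C^\infty$.
\end{thm}

In \cite{KR} the system \eqref{int} is written as $u=Cu+Du+\mbox{(source term)}$, where $C$ contains
the reflections and $D$ the coupling. One inverts $I-C$ first. Since $D$ is not compact, one then
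shows that both $DC$ and the double integral operator $D^2$ map into $C^1(\Pi;\R^n)$, and applies
Nikolskii's criterion for operators with compact square. That criterion is also the basis of the
autonomous results in \cite{KR07,KR10} and of the later proof in \cite{KR23}, where the double
integrals are treated by a substitution. The recent regularity proof in \cite{KR26} covers more
general boundary conditions for strictly hyperbolic systems. It again iterates the equation and
uses the smoothing property of both products.

We proceed in the opposite order and invert the coupling first. In \eqref{int} some integrals start
at $x=0$ and the others at $x=1$. By \eqref{nonzero} we may start all of them at $x=0$. The coupling
then becomes a Volterra operator in $x$, and Picard iteration inverts it, whatever its size. What
remains is an equation for a periodic function of $t$ alone. Its operator is that of the uncoupled
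problem plus a term that gains one derivative, and to see this we need only one $t$-derivative of a
single integral. Thus the analysis of $D^2$, all estimates of $x$-derivatives, and Nikolskii's
criterion drop out. The only new ingredient is the Picard estimate in Lemma~\ref{lem:volterra}.

The tools have a history. Shooting is the classical method for two-point boundary value problems.
For abstract reductions to an operator on a boundary space see \cite{Greiner}, and for their
Fredholm theory see \cite{Azzouz}. Exchanging the roles of $x$ and $t$ is standard in the control
theory of hyperbolic systems \cite{Li}. For the evolution in $t$, the idea that off-diagonal
terms cause only a compact perturbation goes back to \cite{NRL}. The contraction estimate in
Lemma~\ref{lem:boundary} is that of \cite[Lemmas 3.1 and 5.1]{KR}, and the integration by parts in
Lemma~\ref{lem:smooth} is the one used for $DC$ in \cite[Lemma 4.2]{KR}. Both are proved in full
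below. Apart from basic facts about ordinary differential equations, we quote only the
Arzel\`a--Ascoli and Riesz--Schauder theorems.

Section~\ref{sec:rem} comments on the non-resonance conditions. In Section~\ref{sec:char} we move
the base point of the integrals, and in Section~\ref{sec:red} we derive the boundary equation.
Assertions (i)--(iii) are proved in Section~\ref{sec:fred}, and assertions (iv) and (v) in
Section~\ref{sec:reg}.

\subsection{Remarks on the assumptions}\label{sec:rem}

\begin{rem}[\textbf{about the sign in $R^0$ and $R^1$}]\label{rem:sign}
In the arXiv text of \cite{KR}, to which all our references apply, $R^i$ is printed with
$\beta_k^i-\beta_j^i$ in place of $\beta_j^i-\beta_k^i$. This is a misprint: the argument given
there produces the constants defined above. The printed version cannot be proved, as the following
example shows. Take $m=1$, $n=2$, $f=0$ and
$$
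a_1=\frac1\pi,\quad a_2=b_{11}=-\frac1\pi,\quad b_{12}=b_{21}=b_{22}=0,\quad r_{12}=1,\quad r_{21}=\frac1e.
$$
The printed formulas give $R^0=R^1=e^{-2}<1$. But every continuous $2\pi$-periodic function $U$
yields a continuous solution
$$
u_1(x,t)=e^xU(t-\pi x),\qquad u_2(x,t)=U(t+\pi x),
$$
so that (i), (iv) and (v) fail. With the corrected sign, $R^i=S^i=1$ in this example.
\end{rem}

\begin{rem}[\textbf{about the use of \eqref{nr0} and \eqref{nr1}}]
These conditions enter the proof of (i)--(iv) only through Lemma~\ref{lem:boundary}, which concerns
the uncoupled problem. They may therefore be replaced by the conclusions of that lemma. On the
necessity of assumptions such as \eqref{factor}, \eqref{nr0} and \eqref{nr1}, see
\cite[Remarks 1.3--1.5]{KR}.
\end{rem}

\section{The system along its characteristics}\label{sec:char}

By the standard theory of ordinary differential equations, $\tau_j$ is of class $C^1$ on
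$[0,1]^2\times\R$, it satisfies
$$
\tau_j(\xi,x,t+2\pi)=\tau_j(\xi,x,t)+2\pi,\qquad
\tau_j(\eta,\xi,\tau_j(\xi,x,t))=\tau_j(\eta,x,t),
$$
and
\begin{equation}\label{dt}
\pd_t\tau_j(\xi,x,t)=\exp\int_\xi^x\frac{\pd_ta_j}{a_j^2}(\eta,\tau_j(\eta,x,t))\,d\eta.
\end{equation}
Hence $c_j$ and $d_j$ are of class $C^1$ and $2\pi$-periodic in $t$, the derivative
$\pd_\xi\pd_t\tau_j$ exists and is continuous, and
\begin{equation}\label{weight}
c_j(\xi,x,t)\bigl(\pd_t\tau_j(\xi,x,t)\bigr)^i=\exp\int_x^\xi\beta_j^i(\eta,\tau_j(\eta,x,t))\,d\eta,
\quad i=0,1.
\end{equation}

For $i=0,1$ let $Y^i$ be the Banach space of $2\pi$-periodic $C^i$-maps $\vphi:\R\to\R^n$, with the
norms $\|\vphi\|_0=\|\vphi\|_\infty$ and $\|\vphi\|_1=\|\vphi\|_\infty+\|\vphi'\|_\infty$. Put
$X^0=\CC_n$ and $X^1=\{u\in\CC_n:\pd_tu\in\CC_n\}$. Each $X^i$ is a Banach space with the norm
$\max_x\|u(x,\cdot)\|_i$. Define
\begin{align*}
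(E\vphi)_j(x,t)&=c_j(x_j,x,t)\,\vphi_j(\tau_j(x_j,x,t)),\\
(Fg)_j(x,t)&=\int_0^xd_j(\xi,x,t)\,g_j(\xi,\tau_j(\xi,x,t))\,d\xi,\\
(Bu)_j(x,t)&=\sum_{k\ne j}b_{jk}(x,t)u_k(x,t),\\
(\Lambda u)_j(t)&=u_j(x_j,t)-\sum_{k=1}^nr_{jk}(t)u_k(x_j,t).
\end{align*}
Note that the integral in $F$ starts at $0$ for {\it every} $j$. By the chain rule, the operators
$$
E:Y^i\to X^i,\qquad F,B:X^i\to X^i,\qquad \Lambda:X^i\to Y^i
$$
are bounded for $i=0,1$. The boundary conditions \eqref{bc} read $\Lambda u=0$.

We say that $u\in X^0$ {\it solves \eqref{pde} along characteristics} if, for all $j$, $x$, $t$ and
$\xi$,
\begin{equation}\label{ode}
\frac d{d\xi}u_j(\xi,\tau_j(\xi,x,t))=\frac{f_j-\sum_{k}b_{jk}u_k}{a_j}\,(\xi,\tau_j(\xi,x,t)).
\end{equation}

\begin{lem}\label{lem:char}
Let $u,f\in X^0$.

(a) $u$ is a continuous solution if and only if it solves \eqref{pde} along characteristics and
$\Lambda u=0$.

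(b) $u$ solves \eqref{pde} along characteristics if and only if $u+FBu=E\vphi+Ff$ for some
$\vphi\in Y^0$.

(c) If $u$ solves \eqref{pde} along characteristics and $u\in X^1$, then $u$ is of class $C^1$ and
satisfies \eqref{pde} pointwise.
\end{lem}

\begin{proof}
Put $g=f-Bu$. On each $j$-th characteristic, \eqref{ode} says that $u_j$ solves the scalar linear
equation $a_jy'+b_{jj}y=g_j$. By variation of constants, the right-hand side of \eqref{int} is the
solution to this equation that equals $\sum_kr_{jk}u_k$ at $x_j$. This proves (a).

Likewise, $(Fg)_j$ is a solution to the same equation, and $(E\vphi)_j$ is the solution to the
homogeneous equation that equals $\vphi_j$ at $x_j$. So \eqref{ode} holds if and only if
$u-Fg=E\vphi$, where $\vphi_j=(u-Fg)_j(x_j,\cdot)$. This proves (b).

For (c), let $U(x,s)=u_j(x,\tau_j(x,0,s))$. The derivative $\pd_xU$ exists and is continuous by
\eqref{ode}, and so does $\pd_sU$ because $u\in X^1$. Hence $U$ and
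$u_j(x,t)=U(x,\tau_j(0,x,t))$ are of class $C^1$. The chain rule now turns \eqref{ode} into
\eqref{pde}.
\end{proof}

\section{Reduction to a boundary equation}\label{sec:red}

\begin{lem}\label{lem:volterra}
The operator $I+FB$ is an automorphism of $X^0$ and of $X^1$.
\end{lem}

\begin{proof}
Let $i\in\{0,1\}$. From the definition of $F$, differentiated under the integral sign if $i=1$, we
obtain a constant $\kappa$ such that
$$
\|(FBu)(x,\cdot)\|_i\le\kappa\int_0^x\|u(\xi,\cdot)\|_i\,d\xi\quad\mbox{for all }u\in X^i.
$$
By induction, $\|((FB)^lu)(x,\cdot)\|_i\le\frac{(\kappa x)^l}{l!}\|u\|_{X^i}$. So the Neumann series
$\sum_{l\ge0}(-FB)^l$ converges in the operator norm of $X^i$.
\end{proof}

Write $V=(I+FB)^{-1}$. By Lemma~\ref{lem:char}, the continuous solutions are exactly the functions
\begin{equation}\label{shoot}
u=V(E\vphi+Ff)
\end{equation}
for which $\vphi\in Y^0$ solves the boundary equation
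\begin{equation}\label{bdry}
T\vphi=-\Lambda VFf,\qquad\mbox{where } T=\Lambda VE.
\end{equation}
Since $V=I-VFB$, we have
\begin{equation}\label{split}
T=\Lambda E-\Lambda VFBE.
\end{equation}
The first term belongs to the uncoupled problem, and the non-resonance conditions make it
invertible.

\begin{lem}\label{lem:boundary}
Under \eqref{nr0}, $\Lambda E$ is an automorphism of $Y^0$. Under \eqref{nr1}, it is also an
automorphism of $Y^1$.
\end{lem}

\begin{proof}
Let $r$ denote multiplication by the matrix $(r_{jk}(t))$, and let
$$
(\Theta\vphi)_j(t)=(E\vphi)_j(1-x_j,t)=c_j(x_j,1-x_j,t)\,\vphi_j(\tau_j(x_j,1-x_j,t)).
$$
The operator $\Theta$ is an automorphism of $Y^0$ and of $Y^1$, because $c_j>0$ and
$\tau_j(x_j,1-x_j,\cdot)$ is a $C^1$-diffeomorphism of $\R$ commuting with the shift by $2\pi$. As
$r_{jk}=0$ unless $x_j=1-x_k$, we have
$$
\Lambda E=I-r\Theta=\Theta^{-1}(I-\Theta r)\Theta.
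$$
Split $\vphi=(v,w)$ into its first $m$ and its last $n-m$ components. Then $\Theta r$ has the form
$(v,w)\mapsto(Kw,Lv)$. Eliminating $w$ or $v$, we see that $I-\Theta r$ is invertible as soon as
$I-KL$ or $I-LK$ is.

With $s=\tau_j(0,1,t)$ and $\sigma=\tau_k(1,0,s)$ we have, for $j\le m$,
$$
(KLv)_j(t)=\sum_{k>m}\sum_{l\le m}c_j(0,1,t)\,c_k(1,0,s)\,r_{jk}(s)\,r_{kl}(\sigma)\,v_l(\sigma).
$$
By \eqref{weight}, for $i=0,1$,
$$
c_j(0,1,t)\,c_k(1,0,s)\Bigl(\frac{d\sigma}{dt}\Bigr)^i
=\exp\int_0^1\Bigl(\beta_k^i(\eta,\tau_k(\eta,0,s))-\beta_j^i(\eta,\tau_j(\eta,1,t))\Bigr)d\eta.
$$
Consequently, for continuous $v$ and for $v$ of class $C^1$, respectively,
$$
\|KLv\|_\infty\le S^0\|v\|_\infty,\qquad
\|(KLv)'\|_\infty\le S^1\|v'\|_\infty+\kappa\|v\|_\infty,
$$
where the constant $\kappa$ accounts for the derivatives of the coefficients. If $S^0<1$, then $KL$
is a contraction in the supremum norm. If also $S^1<1$, then it is a contraction in the equivalent
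$C^1$-norm $\|v\|_\infty+\gamma\|v'\|_\infty$, where $\gamma>0$ is chosen with
$S^0+\gamma\kappa<1$.

For $LK$ the two groups of indices and the endpoints $0$ and $1$ are interchanged. The weight is
then $c_j(1,0,t)\,c_k(0,1,s)$ with $j>m\ge k$, and the integrand is $\beta_j^i-\beta_k^i$. So the
same estimates hold with $R^i$ in place of $S^i$.
\end{proof}

\section{The Fredholm alternative}\label{sec:fred}

The following lemma is the only place where \eqref{factor} is used.

\begin{lem}\label{lem:smooth}
The operator $FBE$ maps $Y^0$ boundedly into $X^1$.
\end{lem}

\begin{proof}
The operator $FBE$ is bounded from $Y^i$ to $X^i$, the space $Y^1$ is dense in $Y^0$, and $X^1$ is
complete. It therefore suffices to prove
\begin{equation}\label{est}
\|\pd_tFBE\vphi\|_\infty\le\mathrm{const}\,\|\vphi\|_\infty\quad\mbox{for }\vphi\in Y^1.
\end{equation}
Abbreviate $\tau=\tau_j(\xi,x,t)$. The component $(FBE\vphi)_j$ is the sum over $k\ne j$ of the
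integrals
$$
J(x,t)=\int_0^xp(\xi,x,t)\,b_{jk}(\xi,\tau)\,z(\xi,\tau)\,d\xi,
$$
where $p(\xi,x,t)=d_j(\xi,x,t)\,c_k(x_k,\xi,\tau)$ and $z(x,t)=\vphi_k(\tau_k(x_k,x,t))$. Both $p$ and
$z$ are of class $C^1$, and $|z|\le\|\vphi\|_\infty$.

Since $z$ is constant on the $k$-th characteristics, $\pd_xz=-\pd_tz/a_k$. Its derivative along a
$j$-th characteristic is therefore $(1/a_j-1/a_k)\,\pd_tz$, and \eqref{factor} gives
$$
(b_{jk}\,\pd_tz)(\xi,\tau)=(a_ja_k\tilde b_{jk})(\xi,\tau)\,\frac d{d\xi}z(\xi,\tau).
$$
Put $q(\xi,x,t)=p(\xi,x,t)\,\pd_t\tau_j(\xi,x,t)\,(a_ja_k\tilde b_{jk})(\xi,\tau)$. By \eqref{dt},
both $q$ and $\pd_\xi q$ are continuous. Differentiating $J$ and integrating by parts, we get
\begin{align*}
\pd_tJ(x,t)&=\int_0^x\pd_t\bigl[p\,b_{jk}(\xi,\tau)\bigr]z(\xi,\tau)\,d\xi
+\int_0^xq\,\frac d{d\xi}z(\xi,\tau)\,d\xi\\
&=\int_0^x\Bigl(\pd_t\bigl[p\,b_{jk}(\xi,\tau)\bigr]-\pd_\xi q\Bigr)z(\xi,\tau)\,d\xi
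+\Bigl[q\,z(\xi,\tau)\Bigr]_{\xi=0}^{\xi=x}.
\end{align*}
The coefficients of $z$ in the last line do not depend on $\vphi$, and they are bounded on the
compact set $[0,1]^2\times[0,2\pi]$. Since $J$ is $2\pi$-periodic in $t$, \eqref{est} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)--(iii)]
By Lemmas~\ref{lem:smooth} and~\ref{lem:volterra}, the operator $\Lambda VFBE$ is bounded from $Y^0$
to $Y^1$. By the Arzel\`a--Ascoli theorem it is compact in $Y^0$. Thus, by \eqref{split} and
Lemma~\ref{lem:boundary}, $T$ is an automorphism of $Y^0$ plus a compact operator. The
Riesz--Schauder theorem \cite[Theorem 6.6]{Brezis} states that such an operator has closed range
and that
$$
\dim\ker T=\dim(Y^0/\im T)<\infty.
$$

(i) By \eqref{shoot} and \eqref{bdry}, $\KK=VE(\ker T)$. The operator $VE$ is injective, because
$(E\vphi)_j(x_j,\cdot)=\vphi_j$. Hence $\dim\KK=\dim\ker T<\infty$.

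(ii) By \eqref{bdry}, the right-hand sides in question form the kernel of the bounded operator
$$
X^0\to Y^0/\im T,\qquad f\mapsto\Lambda VFf+\im T.
$$
This operator is surjective. Indeed, every element of $Y^0$ has the form $\Lambda E\vphi$, and
$\Lambda E\vphi=\Lambda VF(BE\vphi)+T\vphi$ by \eqref{split}. So its kernel is closed and has
codimension $\dim(Y^0/\im T)=\dim\KK$.

(iii) If $\KK=\{0\}$, then $T$ is bijective and so has a bounded inverse. The unique solution is
$u=V(I-ET^{-1}\Lambda V)Ff$.
\end{proof}

\begin{rem}[\textbf{about weaker assumptions on the coupling}]
For (i)--(iii) it is enough that each $b_{jk}$ with $j\ne k$ be continuous, periodic, and zero on
the set $\{a_j=a_k\}$. Such a function is a uniform limit of periodic $C^1$-functions that vanish
near this set, and these satisfy \eqref{factor}. The operator $\Lambda VFBE$ in $Y^0$ depends
continuously on $B$, so it is a norm limit of compact operators and hence compact. The rest of the
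proof is unchanged.
\end{rem}

\section{Regularity of solutions}\label{sec:reg}

We allow inhomogeneous boundary conditions, so that the result can also be applied to time
derivatives of a solution.

\begin{lem}\label{lem:reg}
Assume \eqref{nr1}. Let $u\in X^0$ solve \eqref{pde} along characteristics, with $f\in X^1$ and
$\Lambda u\in Y^1$. Then $u$ is of class $C^1$ and satisfies \eqref{pde} pointwise.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:char}(b), $u$ has the form \eqref{shoot} with some $\vphi\in Y^0$. Since
$V=I-VFB$, Lemmas~\ref{lem:volterra} and~\ref{lem:smooth} give
$$
u-E\vphi=V(Ff-FBE\vphi)\in X^1.
$$
Applying $\Lambda$, we find $\Lambda E\vphi\in Y^1$. By Lemma~\ref{lem:boundary}, $\Lambda E$ maps
$Y^1$ onto $Y^1$ and is injective on $Y^0$, so $\vphi\in Y^1$. Hence $u\in X^1$, and
Lemma~\ref{lem:char}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv) and (v)]
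Assertion (iv) is the case $\Lambda u=0$ of Lemma~\ref{lem:reg}.

In (v) we have $\beta_j^1=\beta_j^0$, so \eqref{nr1} is the same as \eqref{nr0}. Moreover,
$\tau_j(\xi,x,t)=t+\int_x^\xi d\eta/a_j(\eta)$. Let $u$ be a continuous solution. We show by
induction that $\pd_t^lu$ is of class $C^1$ for every $l\ge0$. The case $l=0$ is (iv).

Let $l\ge1$, and let $u,\dots,\pd_t^{l-1}u$ be of class $C^1$, so that $v=\pd_t^lu\in X^0$. Integrate
\eqref{ode} with respect to $\xi$ and differentiate the result $l$ times with respect to $t$. This
shows that $v$ solves \eqref{pde} along characteristics, with $f_j$ replaced by
$$
f_j^{[l]}=\pd_t^lf_j-\sum_{i<l}\binom li\sum_{k=1}^n\pd_t^{l-i}b_{jk}\,\pd_t^iu_k.
$$
Differentiating $\Lambda u=0$ in the same way, we get
$$
(\Lambda v)_j(t)=\sum_{i<l}\binom li\sum_{k=1}^nr_{jk}^{(l-i)}(t)\,\pd_t^iu_k(x_j,t).
$$
Both right-hand sides are of class $C^1$ by the induction hypothesis. Lemma~\ref{lem:reg} now shows
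that $v$ is of class $C^1$, which completes the induction. It also shows that, for all $l\ge0$ and
with $f^{[0]}=f$,
$$
\pd_x\pd_t^lu_j=\frac1{a_j}\Bigl(f_j^{[l]}-\pd_t^{l+1}u_j-\sum_{k=1}^nb_{jk}\,\pd_t^lu_k\Bigr).
$$
If all the functions $\pd_t^lu$ are of class $C^\nu$ for some $\nu\ge1$, then by this identity so
are both of their first partial derivatives. Hence they are all of class $C^{\nu+1}$. It follows
that $u$ is of class $C^\infty$.
\end{proof}

\end{document}
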